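\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Maltsev}{Mal'cev}

\title[Homological Dimension and Hirsch Length]{A Short Calculation of the Homological Dimension of Elementary Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler and Mart\'inez-P\'erez showed that an elementary amenable group of finite homological dimension over a non-zero commutative ring has homological dimension equal to its Hirsch length. We give a short proof by writing down a non-zero homology class in the top degree. The class is assembled from fundamental classes of nilmanifolds, with characteristic functions as coefficients, and the construction is the same over every ring.
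\end{abstract}

\maketitle

\section{Statement of Result}

Fix a non-zero commutative ring $k$. The \emph{homological dimension} $\hd_k(G)$ of a group $G$ is the supremum of the integers $n$ such that $H_n(G,M)\ne0$ for some $kG$-module $M$. The Hirsch length of an elementary amenable group $G$ is denoted by $h(G)$. Our purpose is to give a direct proof of the main theorem of \cite{KMP}.

\begin{theorema}[Kropholler--Mart\'inez-P\'erez]
Every elementary amenable group $G$ with $\hd_k(G)<\infty$ satisfies $\hd_k(G)=h(G)$.
\end{theorema}

The proof in \cite{KMP} replaces $G$, in several stages, by a subnormal subgroup of a group that is locally of type $\mathrm{FP}_\infty$. It uses automorphism groups of free \Maltsev\ complete groups, Robinson's vanishing theorem, the Bieri--Strebel invariant, and the theorems that solvable groups of type $\mathrm{FP}_\infty$ are constructible and virtually satisfy inverse duality. None of these is needed here. We use the standard facts about Hirsch length recalled in Section 2, together with textbook material on nilpotent groups and group homology.

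\subsection*{Subsidiary Results}

Theorem A reduces quickly to groups $G$ of the following kind:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{$G$ has a torsion-free nilpotent normal subgroup $N$}\\
\text{with $h(N)=d<\infty$ and $G/N\cong\Z^r$.}
\end{gathered}
\end{equation}
These are dealt with in two steps. The first is a case of the near supplement theorem of Lennox and Robinson \cite[Theorem C]{LR}, found independently by Zaicev. We include an elementary proof.

\begin{theoremb}
If $G$ satisfies \eqref{star}, then it has a finitely generated nilpotent subgroup $H$ with $|G:NH|<\infty$.
\end{theoremb}

The second step is the new ingredient. Let $k^G$ be the $kG$-module of all functions $G\to k$, with the action $(gf)(x)=f(g^{-1}x)$.

\begin{theoremc}
Suppose that $G$ satisfies \eqref{star} and that $G=NH$ for a subgroup $H$ such that $N\cap H$ is finitely generated. Then $H_{d+r}(G^+,k^{G^+})\ne0$ for a subgroup $G^+$ of index at most two in $G$.
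\end{theoremc}

\subsection*{Organization of the paper}

Section 2 describes earlier work and the results we quote. Section 3 concerns the top homology of nilpotent groups, and Section 4 contains two routine reductions. Theorems B, C and A are proved in Sections 5, 6 and 7 respectively.

\section{Background Material and Historical Remarks}

\subsection*{Earlier Calculations}

Stammbach \cite{Stammbach} proved Theorem A for solvable groups over fields of characteristic zero. The general statement was conjectured by Bridson and Kropholler \cite[Conjecture I.1]{BK}. They used near supplements to obtain the bound $\hd_k(G)\ge h(G)/2$ and to settle the abelian-by-polycyclic case. Kropholler and Lorensen \cite[Proposition 3.6]{KL} took that method further, and the conjecture was proved in \cite{KMP}.

We take the use of near supplements from \cite{BK}, but otherwise return to Stammbach's plan of finding an explicit module with non-zero top homology. The obstacle to this plan is explained in \cite[Part I]{BK}. In the notation of \eqref{star}, $H_d(N,k)$ is a direct limit of copies of $k$ in which the maps are multiplications by indices of subgroups. The limit can vanish in characteristic $p$, as it does for $N=\Z[1/p]$, and other finite modules do no better. With our coefficients, the sum $1+\dots+1$ that gives the index becomes a sum of characteristic functions of \emph{disjoint} sets. Such a sum is non-zero in every characteristic.

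\subsection*{Hirsch Length}

Let $\mathfrak X_0$ be the class of trivial groups. A group lies in $\mathfrak X_{\alpha+1}$ if it has a normal subgroup $K$, with finitely generated virtually abelian quotient, such that each finite subset of $K$ is contained in an $\mathfrak X_\alpha$-subgroup of $K$. At limit ordinals one takes unions. A group is elementary amenable precisely when it lies in some $\mathfrak X_\alpha$, and Hillman \cite{H0} uses this hierarchy to define $h$. The Hirsch length does not increase on passing to subgroups, it is additive in extensions, and $h(G)$ is the supremum of the Hirsch lengths of the finitely generated subgroups of $G$.

The following structure theorem goes back to \Maltsev\ for solvable groups and to Hillman and Linnell \cite{HL} in general. For this form of it, see Wehrfritz \cite[(g)]{W}.

\begin{theorem}\label{structure}
An elementary amenable group of finite Hirsch length has a locally finite normal subgroup such that the quotient has a subgroup of finite index satisfying \eqref{star}. \qed
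\end{theorem}

\subsection*{Group Homology}

Our reference is \cite{Brown}. We use Shapiro's lemma, which implies that $\hd_k$ does not increase on passing to subgroups, and the fact that the homology of a directed union of subgroups is the direct limit of their homologies. We also use the transfer, the Lyndon--Hochschild--Serre spectral sequence, and Poincar\'e duality in the following form.

A finitely generated torsion-free nilpotent group $L$ of Hirsch length $d$ is the fundamental group of a closed orientable aspherical $d$-manifold \cite{Malcev}. Hence $H_i(L,-)=0$ for $i>d$ and $H_d(L,\Z)\cong\Z$. Let $[L]$ be a generator of the latter group. If $m$ is a fixed point of an $L$-module $M$, write $[L]\frown m$ for the image of $[L]$ under the coefficient map $\Z\to M$, $1\mapsto m$. Poincar\'e duality \cite[VIII.10]{Brown} says that
\begin{equation}\label{PD}
M^L\longrightarrow H_d(L,M),\qquad m\longmapsto [L]\frown m
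\end{equation}
is an isomorphism.

\section{Nilpotent Groups}

Assume that $G$ satisfies \eqref{star}. By a \emph{lattice} we mean a finitely generated subgroup of $N$ of Hirsch length $d$. The lattices form a directed family with union $N$, and $G$ permutes them by conjugation. If $L\le L'$ are lattices then $|L':L|$ is finite, because $L$ is joined to $L'$ by a subnormal series whose factors are finitely generated nilpotent groups of Hirsch length zero.

Taking the direct limit over all lattices gives $H_q(N,-)=0$ for $q>d$. Thus, for any $G$-module $M$, the terms $H_p(G/N,H_q(N,M))$ of the spectral sequence vanish when $p>r$ or $q>d$. It follows that
\begin{equation}\label{upper}
\hd_k(G)\le d+r
\end{equation}
and, on applying \eqref{PD} to $G/N\cong\Z^r$, that
\begin{equation}\label{corner}
H_{d+r}(G,M)\cong H_r(G/N,H_d(N,M))\cong H_d(N,M)^{G/N}.
\end{equation}
To find a fixed point in $H_d(N,M)$ we must orient the lattices consistently.

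\begin{lemma}\label{orient}
There are a subgroup $G^+\ge N$ of index at most two in $G$, and a choice of generator $[L]\in H_d(L,\Z)$ for each lattice $L$, such that the following hold for all $G$-modules $M$ and all $m\in M^L$.
\begin{enumerate}
\item If $L'\ge L$ is a lattice, the natural map $H_d(L,M)\to H_d(L',M)$ sends $[L]\frown m$ to $[L']\frown\sum_{tL\in L'/L}tm$.
\item If $g\in G^+$, the map $H_d(L,M)\to H_d(gLg^{-1},M)$ induced by $g$ sends $[L]\frown m$ to $[gLg^{-1}]\frown gm$.
\end{enumerate}
\end{lemma}

\begin{proof}
For lattices $L\le L'$, the transfer $H_d(L',\Z)\to H_d(L,\Z)$ is an isomorphism, since the full preimage of a fundamental cycle under a finite covering is a fundamental cycle. Following the transfer by the natural map $H_d(L,\Z)\to H_d(L',\Z)$ gives multiplication by $|L':L|$. Hence $H_d(N,\Q)=\varinjlim H_d(L,\Q)$ is one-dimensional, and each $H_d(L,\Z)$ embeds in it. Identify $H_d(N,\Q)$ with $\Q$, let $[L]$ be the positive generator, and let $G^+$ consist of the elements of $G$ that act on $H_d(N,\Q)$ by positive scalars. Conjugation by $g\in G^+$ takes $[L]$ to $[gLg^{-1}]$, which gives (ii).

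With these choices the transfer of $[L']$ is $[L]$. Let $P$ be a free resolution of $\Z$ by right $\Z L'$-modules and represent $[L']$ by $c\otimes1\in P_d\otimes_{L'}\Z$. Then $[L]\frown m$ is represented by $\sum_{tL}ct\otimes m\in P_d\otimes_LM$. The image of this cycle in $P_d\otimes_{L'}M$ is $c\otimes\sum_{tL}tm$, which gives (i).
\end{proof}

\section{Reductions for the Proof of Theorem A}

Both parts of the next lemma are standard.

\begin{lemma}\label{reduce}
Let $G$ be a group with $\hd_k(G)=n<\infty$.
\begin{enumerate}
\item Every subgroup $G_1$ of finite index has $\hd_k(G_1)=n$.
\item Every locally finite normal subgroup $T$ has $\hd_k(G/T)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a $kG$-module $M$ with $H_n(G,M)\ne0$, and embed it in $kG\otimes_{kG_1}M$ by $m\mapsto\sum_{tG_1}t\otimes t^{-1}m$. Since $H_{n+1}(G,-)$ vanishes on the cokernel, $H_n(G,M)$ embeds in $H_n(G,kG\otimes_{kG_1}M)\cong H_n(G_1,M)$.

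(ii) Each finite subgroup $F$ of $G$ has $\hd_k(F)\le n$, so $\hd_k(F)=\hd_k(1)=0$ by (i). Passing to the direct limit gives $\hd_k(T)=0$. The spectral sequence now yields $H_*(G,M)\cong H_*(G/T,M_T)$ for all $kG$-modules $M$, and every $k[G/T]$-module has the form $M_T$.
\end{proof}

\section{Nilpotent Supplements and Theorem B}

\begin{proof}[Proof of Theorem B]
Among the subgroups $H$ with $|G:NH|<\infty$, choose one for which $h(N\cap H)$ is least. Passing to a subgroup with the same image in $G/N$, we may assume that $H$ is finitely generated. We show that $H$ is nilpotent. Put $K:=N\cap H$ and $V:=K_{\mathrm{ab}}\otimes\Q$. Then $V$ is finite dimensional, and $H$ acts on it by conjugation through the abelian group $H/K$.

\smallskip
\emph{Step 1: each $g\in H$ acts unipotently on $V$.}
Let $W\le V$ be the generalized $1$-eigenspace of $g$, and let $B$ be its preimage in $K$. As $W$ is $H$-invariant, $B$ is normal in $H$. The group $A:=K/B$ embeds as a spanning subgroup of $V/W$, on which $g-1$ is invertible. Thus $g-1$ is injective on $A$ and satisfies there an integer polynomial with constant term $c\ne0$. So $(g-1)A$ contains $cA$, which has finite index in $A$ because $A$ is torsion-free abelian of finite rank.

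Let $\bar g$ be the image of $g$ in $H/B$ and let $C/B$ be its centralizer. All conjugates of $\bar g$ lie in the coset $A\bar g$, and the orbits of $A$ acting on this coset by conjugation correspond to the elements of $A/(g-1)A$. Hence $A$ has only finitely many orbits on the conjugacy class of $\bar g$. In other words $|H:KC|<\infty$, and therefore $|G:NC|<\infty$. Moreover $N\cap C=K\cap C=B$, since $g-1$ is injective on $A$. The choice of $H$ forces $h(B)=h(K)$. Thus $A$ has rank zero and $W=V$.

\smallskip
\emph{Step 2: $H$ is nilpotent.}
Let $\gamma_i(K)$ be the $i$th term of the lower central series of $K$, and let $K_i/\gamma_i(K)$ be the torsion subgroup of $K/\gamma_i(K)$. The characteristic series $K=K_1\ge K_2\ge\cdots$ reaches $1$. Roots are unique in the torsion-free nilpotent group $K/K_{i+1}$, so any of its elements that has a central positive power is central. In particular $K_i/K_{i+1}$ is torsion-free abelian. The map $\gamma_i(K)/\gamma_{i+1}(K)\to K_i/K_{i+1}$ has torsion cokernel, so iterated commutators induce an $H$-equivariant surjection
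\[
V^{\otimes i}\longrightarrow (K_i/K_{i+1})\otimes\Q .
\]
By Step 1, $H$ acts on $V$ by commuting unipotent maps. It therefore acts unitriangularly on $V$ in a suitable basis, and likewise on $V^{\otimes i}$. Hence a power of the augmentation ideal of $\Z H$ annihilates $K_i/K_{i+1}$. Since $H/K$ is abelian, the series $H\ge K_1\ge K_2\ge\dots\ge1$ can be refined to a central series of $H$.
\end{proof}

\section{Fundamental Classes and Theorem C}

\begin{proof}[Proof of Theorem C]
Take $G^+$ and the generators $[L]$ from Lemma \ref{orient}. Replacing $G$ by $G^+$ and $H$ by $H\cap G^+$, we may assume that $G=G^+$. Put $M:=k^G$. For a subset $S$ of $G$ let $\one_S\in M$ be its characteristic function, so that $g\one_S=\one_{gS}$.

Let $\mathcal L$ be the set of lattices containing $N\cap H$. Since $N\cap H$ is finitely generated, $\mathcal L$ is a directed family with union $N$. Since $N\cap H$ is normal in $H$, conjugation by $H$ preserves $\mathcal L$. For $L\in\mathcal L$, the function $\one_{LH}$ is non-zero and fixed by $L$. So by \eqref{PD} the class
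\[
z_L:=[L]\frown\one_{LH}\in H_d(L,M)
\]
is non-zero.

Suppose that $L\le L'$ both belong to $\mathcal L$. The sets $tLH$, for $tL\in L'/L$, cover $L'H$. They are also disjoint: if $tLH$ meets $t'LH$, then $t^{-1}t'$ lies in $LHL\cap N=L(N\cap H)L=L$. Therefore
\[
\sum_{tL\in L'/L}t\,\one_{LH}=\one_{L'H},
\]
and Lemma \ref{orient}(i) shows that $z_L$ maps to $z_{L'}$. Consequently the classes $z_L$ have a common image $z$ in
\[
H_d(N,M)=\varinjlim_{L\in\mathcal L}H_d(L,M),
\]
and $z\ne0$ because no $z_L$ is zero.

For $g\in H$ we have $gLH=(gLg^{-1})H$, so $g$ carries $z_L$ to $z_{gLg^{-1}}$ by Lemma \ref{orient}(ii). Thus $H$ fixes $z$. As $H$ maps onto $G/N$, we have found a non-zero element of $H_d(N,M)^{G/N}$. By \eqref{corner}, $H_{d+r}(G,M)\ne0$.
\end{proof}

\section{Proof of Theorem A}

Let $G$ be elementary amenable with $\hd_k(G)<\infty$.

Suppose first that $h(G)<\infty$. By Lemma \ref{reduce} and the properties of Hirsch length, neither $\hd_k(G)$ nor $h(G)$ changes when we factor out a locally finite normal subgroup or pass to a subgroup of finite index. Theorem \ref{structure} therefore lets us assume that $G$ satisfies \eqref{star}. Theorem B lets us assume further that $G=NH$ with $H$ finitely generated and nilpotent. Then $N\cap H$ is finitely generated, and Theorem C and \eqref{upper} give
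\[
d+r\le\hd_k(G^+)\le\hd_k(G)\le d+r.
\]
Hence $\hd_k(G)=d+r=h(G)$.

It remains to see that $\hd_k(G)<\infty$ implies $h(G)<\infty$. As in Hillman's argument for cohomological dimension \cite{H0}, we use induction on the least $\alpha$ with $G\in\mathfrak X_\alpha$. If $G\ne1$ then $\alpha=\beta+1$ for some $\beta$. So $G$ has a normal subgroup $K$ such that $h(G/K)<\infty$ and each finitely generated subgroup of $K$ lies in an $\mathfrak X_\beta$-subgroup $S$ of $K$. By induction $h(S)<\infty$, and the case already treated gives $h(S)=\hd_k(S)\le\hd_k(G)$. It follows that $h(K)\le\hd_k(G)$. Thus $h(G)=h(K)+h(G/K)$ is finite, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BK}
M.~R. Bridson and P.~H. Kropholler,
Dimension of elementary amenable groups,
\emph{J. Reine Angew. Math.} 699 (2015), 217--243; arXiv:1208.1084.

\bibitem{Brown}
K.~S. Brown,
\emph{Cohomology of Groups},
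Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{H0}
J.~A. Hillman,
Elementary amenable groups and $4$-manifolds with Euler characteristic $0$,
\emph{J. Austral. Math. Soc. Ser. A} 50 (1991), 160--170.

\bibitem{HL}
J.~A. Hillman and P.~A. Linnell,
Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable,
\emph{J. Austral. Math. Soc. Ser. A} 52 (1992), 237--241.

\bibitem{KL}
P.~H. Kropholler and K.~Lorensen,
The cohomology of virtually torsion-free solvable groups of finite rank,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 6441--6459; arXiv:1303.5005.

\bibitem{KMP}
P.~H. Kropholler and C.~Mart\'inez-P\'erez,
Homological dimension of elementary amenable groups,
\emph{J. Reine Angew. Math.} 766 (2020), 45--60; arXiv:1805.10052.

\bibitem{LR}
J.~C. Lennox and D.~J.~S. Robinson,
Soluble products of nilpotent groups,
\emph{Rend. Sem. Mat. Univ. Padova} 62 (1980), 261--280.

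\bibitem{Malcev}
A.~I. \Maltsev,
On a class of homogeneous spaces,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 13 (1949), 9--32.

\bibitem{Stammbach}
U.~Stammbach,
On the weak homological dimension of the group algebra of solvable groups,
\emph{J. London Math. Soc.} (2) 2 (1970), 567--570.

\bibitem{W}
B.~A.~F. Wehrfritz,
On elementary amenable groups of finite Hirsch number,
\emph{J. Austral. Math. Soc. Ser. A} 58 (1995), 219--221.

\end{thebibliography}

\end{document}
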